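\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}

\begin{document}

\title{\textbf{Singular extinction profiles for fast diffusion equations by a two-point maximum principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Jin and Xiong on singular extinction profiles, including the convergence rates. One explicit modulus of continuity gives all the uniform bounds, and settles the subcritical case by itself. Convergence to a single Fowler solution is reduced to the Taylor expansion of a function of one variable.
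\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:fde}
u_t=\Delta u^m\quad\mbox{in }\R^n\times(0,\infty),\qquad u(\cdot,0)=u_0\ge0,
\end{equation}
with $n\ge3$ and $0<m<\frac{n-2}{n}$. Its well-posedness for $u_0\in L^1_{loc}$ is due to Herrero-Pierre \cite{HP}. We use their uniqueness theorem: there is at most one non-negative distributional solution with $u\in C([0,\infty);L^1_{loc})$ and $u_t\in L^1_{loc}$. Put
\[
p=\frac1m,\qquad \nu=\frac{2m}{1-m},\qquad \beta=n-2-\nu>0,\qquad c_*=(2m\beta)^{\frac1{1-m}}.
\]
The model for extinction at a finite time $T$ is the singular solution
\[
U(x,t;T)=c_*(T-t)^{\frac1{1-m}}|x|^{-\frac2{1-m}}.
\]

Extinction profiles were obtained by Berryman-Holland \cite{BH} on bounded domains, and by del Pino-S\'aez \cite{dPS} for rapidly decaying data when $m=\frac{n-2}{n+2}$. For that exponent \eqref{eq:fde} is the Yamabe flow, whose convergence on closed locally conformally flat manifolds was proved by Ye \cite{Ye}. Its rates were analyzed by Carlotto-Chodosh-Rubinstein \cite{CCR}. Jin-Xiong \cite{JX} determined the profiles for three classes of singular data
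\begin{equation}\label{eq:data}
u_0(x)=|x|^{-\frac2{1-m}}f_0(\rho,\theta),\qquad \rho=\ln|x|,\quad\theta=\frac{x}{|x|},
\end{equation}
with $f_0$ smooth and positive on $\R\times\Sn$. Our purpose is to give a simpler proof of their three theorems.

\subsection{Cylindrical coordinates}

As in \cite{JX}, we work on the cylinder with the product metric $g$. The substitution $u=(e^{\psi}/|x|)^{\nu+2}$ turns \eqref{eq:fde}, for $x\ne0$, into
\[
e^{2\psi}\psi_t=m\big(\Delta_g\psi+\nu|\nabla\psi|^2+(n-2-2\nu)\psi_\rho-\beta\big).
\]
We will always have either $2\nu=n-2$ or $\psi_\rho=0$, so the problem is
\begin{equation}\label{eq:psi}
e^{2\psi}\psi_t=m\big(\Delta_g\psi+\nu|\nabla\psi|^2-\beta\big),\qquad \psi(\cdot,0)=\tfrac{1-m}{2}\ln f_0 .
\end{equation}
For a solution on $[0,T)$, set
\begin{equation}\label{eq:scaling}
\tau=\frac1{2\beta}\ln\frac{T}{T-t},\qquad e^{2\phi}=\frac{e^{2\psi}}{2m\beta(T-t)},\qquad v=e^{\nu\phi}.
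\end{equation}
Then $u=U(x,t;T)\,v^{1/m}$, and for $0\le\tau<\infty$ we have the equivalent equations
\begin{align}
e^{2\phi}\phi_\tau&=\Delta_g\phi+\nu|\nabla\phi|^2+\beta(e^{2\phi}-1),\label{eq:phi}\\
v^{p-1}v_\tau&=E(v):=\Delta_gv+\nu\beta(v^p-v).\label{eq:v}
\end{align}

\subsection{Singular stationary solutions}\label{sec:stationary}

We use two classical results on smooth positive solutions of $E(V)=0$. Both are also used in \cite{JX}.
\begin{itemize}
\item[(i).] Let $m=\frac{n-2}{n+2}$. A solution on $\R\times\Sn$ that is periodic in $\rho$ is independent of $\theta$ (Caffarelli-Gidas-Spruck \cite{CGS}). These solutions, including $V\equiv1$, are called Fowler solutions.
\item[(ii).] Let $n>3$ and $m=\frac{n-3}{n+1}$. The solutions on $\Sn$ are the functions $|\sigma'|^\nu$, where $\sigma$ is a M\"obius transformation and $\sigma^*g=|\sigma'|^2g$ (Obata \cite{Obata}). Explicitly,
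\begin{equation}\label{eq:bubble}
V(\theta)=\Big(\frac{\sqrt{\lambda^2-1}}{\lambda-\theta\cdot\theta_0}\Big)^{\frac{n-3}2},\qquad\theta_0\in\Sn,\quad 1<\lambda\le\infty,
\end{equation}
where $\lambda=\infty$ means $V\equiv1$.
\end{itemize}

\subsection{Main results}

Let $u$ solve \eqref{eq:fde} with the data \eqref{eq:data}, and let $T^*$ be its extinction time. We say that $u$ \emph{has profile} $V$ if
\[
(T^*-t)^{-\frac1{1-m}}u(x,t)\to c_*V(\rho,\theta)^{\frac1m}|x|^{-\frac2{1-m}}\quad\mbox{in }C^2_{loc}(\R^n\setminus\{0\})\mbox{ as }t\to T^*.
\]
The following are Theorems 1.1--1.3 of \cite{JX}.

\begin{thm}\label{thm:1}
If $n\ge3$, $m=\frac{n-2}{n+2}$ and $f_0$ is $\ell$-periodic in $\rho$, then $u$ has a Fowler solution $V$ as its profile. When $\ell\le2\pi/\sqrt{n-2}$, this solution is $V\equiv1$.
\end{thm}

\begin{thm}\label{thm:2}
If $n>3$, $m=\frac{n-3}{n+1}$ and $f_0=f_0(\theta)$, then $u$ has one of the functions \eqref{eq:bubble} as its profile.
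\end{thm}

\begin{thm}\label{thm:3}
If $n\ge3$, $\frac{n-3}{n+1}<m<\frac{n-2}{n}$ and $f_0=f_0(\theta)$, then $u$ has profile $V\equiv1$.
\end{thm}

\begin{rem}
The function $\bar v$ of \cite{JX} is $c_*^mV$. In Theorem \ref{thm:1}, $c_*^m=\big(\frac{(n-2)^2}{n+2}\big)^{(n-2)/4}$. This agrees with \cite[Theorem 2.1]{JX}; the exponent in \cite[Theorem 1.1]{JX} is misprinted. In Theorem \ref{thm:2} the value $\lambda=\infty$ has to be admitted, as constant $f_0$ shows.
\end{rem}

\begin{rem}
We also recover the rate $|\ln(T^*-t)|^{-\gamma}$ of \cite{JX}. In Theorem \ref{thm:3} we obtain the better rate $(T^*-t)^{\frac{(n+1)m-(n-3)}{2(n-2-nm)}}$. See Theorem \ref{thm:M}.
\end{rem}

The proofs in \cite{JX} start from integral estimates of Berryman-Holland type. Theorem \ref{thm:1} then uses moving spheres in the punctured space and Simon's infinite-dimensional \L ojasiewicz inequality \cite{Simon}. Theorem \ref{thm:2} is quoted from \cite{dPS}. Theorem \ref{thm:3} uses Moser iteration, a curvature lower bound, the weak Harnack inequality, Simon's inequality and the rigidity theorem of Bidaut-V\'eron and V\'eron \cite{BV}. We replace these steps by two elementary ones.

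The first is a two-point maximum principle, valid in all three cases, which shows that an explicit modulus of continuity of $\phi$ is preserved. It bounds $\phi$ without any integral estimate. In the subcritical case the modulus shrinks to zero, which proves Theorem \ref{thm:3}. The second is a direct proof of the gradient inequality needed in the critical cases. Near a Fowler solution we compare $v$ with a solution of the ODE, so that only one parameter is left. Degenerate and nondegenerate Fowler solutions are treated together.

These steps have several antecedents. Conformal reflections were used to bound the Yamabe flow by Ye \cite{Ye}, and later in \cite{dPS,JX}. Chow-Gulliver \cite{CG} derived Lipschitz bounds on spheres from Aleksandrov reflection. Our first step combines this idea with the doubling of variables of Kruzhkov and Andrews-Clutterbuck; see \cite{Andrews}. The comparison with ODE solutions is in the spirit of Zelenyak \cite{Z}. The absence of periodic non-radial Jacobi fields of Fowler solutions is known, cf.\ Mazzeo-Pollack-Uhlenbeck \cite{MPU}, and so is the threshold $2\pi/\sqrt{n-2}$, cf.\ Schoen \cite{Schoen}; we include short proofs. The gradient inequality at the round sphere and the passage from a gradient inequality to convergence are standard \cite{Simon,CCR}, and are proved below as well. Our method uses the geometry of the sphere, and does not address the extension to arbitrary closed manifolds in \cite[Theorem 2.4]{JX}.

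Section \ref{sec:M} restates the results on closed manifolds, and Section \ref{sec:bounds} gives the pointwise bounds. Theorems \ref{thm:1} and \ref{thm:2} are proved in Section \ref{sec:critical}, and Theorem \ref{thm:3} in Section \ref{sec:sub}.

\section{Reformulations on product manifolds}\label{sec:M}

For Theorem \ref{thm:1}, let $M=(\R/\ell\mathbb Z)\times\Sn$ and $\Sigma=\R\times\Sn$. For the other two theorems, let $M=\Sigma=\{0\}\times\Sn$. Functions on $M$ are also regarded as functions on $\Sigma$. Put
\[
d=\dim M,\qquad \kappa=\nu-\frac{d-2}{2}.
\]
Thus $\kappa=0$ in Theorems \ref{thm:1} and \ref{thm:2}, and $\kappa>0$ in Theorem \ref{thm:3}.

We use the following standard parabolic theory \cite{LSU}. Problem \eqref{eq:psi} has a unique smooth solution on $M\times[0,T)$ with $T$ maximal. A bounded solution of \eqref{eq:psi} or \eqref{eq:phi} with smooth initial data has bounded derivatives of every order, by the H\"older and Schauder estimates for uniformly parabolic equations. In particular, $\psi$ is unbounded if $T<\infty$.

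By the maximum principle,
\begin{equation}\label{eq:maxmin}
\max_Me^{2\psi}+2m\beta t\ \mbox{ is nonincreasing},\qquad \min_Me^{2\psi}+2m\beta t\ \mbox{ is nondecreasing}.
\end{equation}
Hence $T<\infty$. Define $\tau,\phi,v$ by \eqref{eq:scaling} with this $T$. We will see in Proposition \ref{prop:bound} that $T=T^*$ and $u=Uv^{1/m}$. The three theorems therefore follow from Section \ref{sec:stationary} and the next statement.

\begin{thm}\label{thm:M}
As $\tau\to\infty$, $v(\cdot,\tau)$ converges in $C^\infty(M)$ to a positive solution of $E(V)=0$. With constants $C,\gamma>0$ determined by $n,m,f_0$, the following hold for $\tau\ge1$.
\begin{itemize}
\item[(a)] If $\kappa=0$, then $\|v(\cdot,\tau)-V\|_{C^2}\le C\tau^{-\gamma}$. If moreover $d=n$ and $\ell\le2\pi/\sqrt{n-2}$, then $V\equiv1$.
\item[(b)] If $\kappa>0$, then $V\equiv1$ and $\|v(\cdot,\tau)-1\|_{C^2}\le Ce^{-2\kappa\tau}$.
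\end{itemize}
\end{thm}

The scalar curvature of $e^{2\phi}g$, divided by $2(d-1)$, is
\begin{equation}\label{eq:S}
S=e^{-2\phi}\Big(-\Delta_g\phi-\frac{d-2}2|\nabla\phi|^2+\frac{(n-1)(n-2)}{2(d-1)}\Big).
\end{equation}
The last fraction equals $\beta+\kappa$ both for $d=n$ and for $d=n-1$. So \eqref{eq:phi} reads
\begin{equation}\label{eq:geom}
\phi_\tau=\beta-S+\kappa e^{-2\phi}(1+|\nabla\phi|^2).
\end{equation}

\section{Some pointwise bounds}\label{sec:bounds}

For $K>0$ and points $\xi=(\rho,\theta)$, $\zeta=(\rho',\theta')$ of $\Sigma$, define $\omega_K(\xi,\zeta)\ge0$ by
\[
\cosh\omega_K(\xi,\zeta)=(1+K)\cosh(\rho-\rho')-K\,\theta\cdot\theta'.
\]
This function vanishes on the diagonal, and is positive and smooth elsewhere. It is chosen for the following property.

\begin{lem}\label{lem:reflection}
If $\xi_0\ne\zeta_0$, there is a smooth map $\sigma$ from a neighborhood of $\xi_0$ into $\Sigma$ such that $\sigma(\xi_0)=\zeta_0$ and $\sigma^*g=e^{2\omega_K(\xi,\sigma(\xi))}g$.
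\end{lem}

\begin{proof}
We use the light cone model of conformal geometry. For $Y=(Y_0,Y_1,Y')\in\R\times\R\times\R^n$, let
\[
\langle Y,Y\rangle=Y_1^2-Y_0^2+|Y'|^2,\qquad Q(Y)=(1+K)(Y_1^2-Y_0^2)+K|Y'|^2 .
\]
The map $X(\xi)=(\cosh\rho,\sinh\rho,\theta)$ satisfies $\langle X,X\rangle=0$, $\langle\ud X,\ud X\rangle=g$ and
\begin{equation}\label{eq:Q}
Q\big(e^sX(\xi)-X(\zeta)\big)=2e^s\big(\cosh\omega_K(\xi,\zeta)-\cosh s\big).
\end{equation}
Let $s_0=\omega_K(\xi_0,\zeta_0)>0$ and $N=e^{s_0}X(\xi_0)-X(\zeta_0)$. Then $Q(N)=0$, and $\langle N,N\rangle=-2e^{s_0}\langle X(\xi_0),X(\zeta_0)\rangle>0$. The reflection $\mathcal RY=Y-2\frac{\langle Y,N\rangle}{\langle N,N\rangle}N$ preserves $\langle\cdot,\cdot\rangle$ and sends $e^{s_0}X(\xi_0)$ to $X(\zeta_0)$.

A null vector $Y$ near $X(\zeta_0)$ equals $|Y'|X(\zeta)$ for a unique $\zeta$. Hence
\[
\mathcal R\big(e^{s(\xi)}X(\xi)\big)=X(\sigma(\xi))
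\]
defines a smooth function $s>0$ and a smooth map $\sigma$ near $\xi_0$, with $\sigma(\xi_0)=\zeta_0$. Differentiating and using $\langle X,X\rangle=\langle X,\ud X\rangle=0$ gives $\sigma^*g=e^{2s}g$. The vector $e^{s(\xi)}X(\xi)-X(\sigma(\xi))$ is a multiple of $N$, so $Q$ vanishes on it. By \eqref{eq:Q}, $s(\xi)=\omega_K(\xi,\sigma(\xi))$. When $\Sigma$ is the sphere, the whole construction takes place in $\{Y_1=0\}$.
\end{proof}

Since $\phi(\cdot,0)$ is bounded and Lipschitz, and $\cosh\omega_K-1\ge\frac K2(|\rho-\rho'|^2+|\theta-\theta'|^2)$, we can fix $K_0>0$ with $\phi(\xi,0)-\phi(\zeta,0)\le\omega_{K_0}(\xi,\zeta)$ on $\Sigma\times\Sigma$. Put
\[
\mu(\tau)=\min_Me^{-2\phi(\cdot,\tau)},\qquad K(\tau)=K_0\exp\Big(-4\kappa\int_0^\tau\mu\Big)\le K_0 .
\]

\begin{prop}\label{prop:modulus}
For all $\xi,\zeta\in\Sigma$ and $\tau\ge0$,
\[
Z(\xi,\zeta,\tau):=\phi(\xi,\tau)-\phi(\zeta,\tau)-\omega_{K(\tau)}(\xi,\zeta)\le0.
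\]
\end{prop}

\begin{proof}
Suppose that $Z>0$ somewhere at time $\tau_1$, and take $A>2\max_{M\times[0,\tau_1]}|S|$. Then $e^{-A\tau}Z$ attains a positive maximum over $\Sigma\times\Sigma\times[0,\tau_1]$ at some $(\xi_0,\zeta_0,\tau_0)$. On the cylinder this uses periodicity and the fact that $Z\to-\infty$ as $|\rho-\rho'|\to\infty$. At this point $\xi_0\ne\zeta_0$, $\tau_0>0$ and $Z_\tau\ge AZ$. We work at time $\tau_0$ and write $\omega=\omega_{K(\tau)}$.

Take $\sigma$ from Lemma \ref{lem:reflection} and let $\tilde\phi(\xi)=\phi(\sigma(\xi))+\omega(\xi,\sigma(\xi))$. Then $e^{2\tilde\phi}g=\sigma^*(e^{2\phi}g)$, so the expression \eqref{eq:S} for $\tilde\phi$ at $\xi_0$ equals $S(\zeta_0)$. The function $\phi-\tilde\phi$ has the local maximum $Z$ at $\xi_0$. There $\nabla\phi=\nabla\tilde\phi$ and $\Delta_g\phi\le\Delta_g\tilde\phi$, so \eqref{eq:S} gives $S(\xi_0)\ge e^{-2Z}S(\zeta_0)$. Thus
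\begin{equation}\label{eq:Sdiff}
S(\zeta_0)-S(\xi_0)\le(1-e^{-2Z})|S(\zeta_0)|<AZ .
\end{equation}
If $\kappa=0$, the left side is $Z_\tau$ by \eqref{eq:geom}, a contradiction.

If $\kappa>0$, then $\Sigma$ is the sphere and $\cosh\omega-1=K(1-\theta\cdot\theta')$. The first order conditions give $|\nabla\phi(\xi_0)|=|\nabla_\xi\omega|=|\nabla_\zeta\omega|=|\nabla\phi(\zeta_0)|$. Since $\phi(\xi_0)-\phi(\zeta_0)>\omega$ and $K'=-4\kappa\mu K$,
\[
e^{-2\phi(\xi_0)}-e^{-2\phi(\zeta_0)}\le-2\mu\omega,\qquad -\omega_\tau=4\kappa\mu\tanh\frac\omega2\le2\kappa\mu\omega .
\]
Now \eqref{eq:geom} gives $Z_\tau\le S(\zeta_0)-S(\xi_0)$, and \eqref{eq:Sdiff} is again a contradiction.
\end{proof}

\begin{prop}\label{prop:bound}
For every $\tau$ we have $\min_M\phi\le0\le\max_M\phi$. The function $\phi$ and each of its derivatives are bounded on $M\times[0,\infty)$. Moreover, $T=T^*$ and $u=Uv^{1/m}$.
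\end{prop}

\begin{proof}
By Proposition \ref{prop:modulus}, $\operatorname{osc}_M\psi=\operatorname{osc}_M\phi$ is bounded in time. Since $\psi$ is unbounded and $\max_M\psi$ decreases, $e^{2\psi}\to0$ uniformly as $t\to T$. Both quantities in \eqref{eq:maxmin} therefore tend to $2m\beta T$, and
\[
\min_Me^{2\psi}\le2m\beta(T-t)\le\max_Me^{2\psi}.
\]
This is the first claim. It gives $|\phi|\le\operatorname{osc}_M\phi\le C$, and the derivative bounds follow.

Let $\tilde u=U(x,t;T)v^{1/m}$ for $t<T$ and $\tilde u=0$ for $t\ge T$. This function is continuous and solves \eqref{eq:fde} for $x\neq0$. By the bounds just proved,
\[
\tilde u+|\tilde u_t|+|x|^{-2}\tilde u^m\le C|x|^{\beta-n}\in L^1_{loc}(\R^n).
\]
Cutting off a test function in $\{|x|<r\}$ produces an error $O(r^\beta)$, so $\tilde u$ is a distributional solution across the origin. By uniqueness, $\tilde u=u$.
\end{proof}

\section{Critical cases}\label{sec:critical}

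In this section $\kappa=0$, and $\|\cdot\|$ is the $L^2(M)$ norm. Let
\[
F(s)=\nu\beta\Big(\frac{s^{p+1}}{p+1}-\frac{s^2}2\Big),\qquad J(v)=\int_M\Big(\frac12|\nabla v|^2-F(v)\Big).
\]
Then $E(v)=\Delta_gv+F'(v)$ is the negative gradient of $J$.

\subsection{A gradient inequality}

\begin{prop}\label{prop:gradient}
Let $V>0$ solve $E(V)=0$ on $M$. There are $C>0$ and $\alpha\in(0,1)$ such that every $v$ sufficiently close to $V$ in $C^2(M)$ satisfies
\[
|J(v)-J(V)|\le C\|E(v)\|^{1+\alpha}.
\]
\end{prop}

Write $\va=\|E(v)\|$. We may assume $\va\le1$.

\begin{proof}[Proof for $M=(\R/\ell\mathbb Z)\times\Sn$]
Here $\nu=\beta=\frac{n-2}2$, and $V=V(\rho)$ by (i). Let $w(\rho)$ be the mean of $v(\rho,\cdot)$ over $\Sn$, and let $z=v-w$.

\emph{Step 1: $\|z\|_{H^1}\le C\va$.} The quantity $H=\frac12V'^2+F(V)$ is constant. At a minimum of $V$ the equation gives $V\le1$, so $H<0$. Let $q=\frac{p+1}2=\frac n{n-2}$ and $h=V^q$. Substituting $V''=\nu^2(V-V^p)$ and $V'^2=2H+\nu^2(V^2-V^{p+1}/q)$, we find
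\[
\frac{h''}h+F''(V)=\nu^2(q^2-1)+\frac{2q(q-1)H}{V^2}\le n-1-2c
\]
for some $c>0$, because $\nu^2(q^2-1)=n-1$. The function $z$ has zero spherical means, and the first nonzero eigenvalue of $\Sn$ is $n-1$. Hence
\[
\int_M\big(|\nabla z|^2-F''(V)z^2\big)-2c\|z\|^2\ge\int_M\Big(z_\rho^2+\frac{h''}hz^2\Big)=\int_M\Big(z_\rho-\frac{h'}hz\Big)^2\ge0 .
\]
Also, $z$ is orthogonal to all functions of $\rho$. So for $v$ uniformly close to $V$,
\[
\va\|z\|\ge-\int_ME(v)z=\int_M\Big(|\nabla z|^2-\big(F'(v)-F'(w)\big)z\Big)\ge c\|z\|^2 .
\]
This gives first $\|z\|\le C\va$, and then $\|\nabla z\|\le C\va$.

\emph{Step 2: comparison with the ODE.} Averaging $E(v)$ over $\Sn$ and using Step 1, we get $\|w''+F'(w)\|\le C\va$. Translate $v$ in $\rho$ so that $a:=w(0)=\max w$. This changes neither $J(v)$ nor $\va$. Now $w'(0)=w'(\ell)=0$, and $a$ is close to $a_0:=\max V$. Let $V_a$ solve
\[
V_a''+F'(V_a)=0,\qquad V_a(0)=a,\qquad V_a'(0)=0 .
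\]
The function $V_{a_0}$ is a translate of $V$. For $a$ near $a_0$, therefore, $V_a$ exists on $[0,\ell]$, stays in a fixed compact subset of $(0,\infty)$, and depends analytically on $a$. It need not be $\ell$-periodic. Since $w$ and $V_a$ have the same Cauchy data, Gr\"onwall's inequality gives
\begin{equation}\label{eq:shoot}
\|w-V_a\|_{C^1([0,\ell])}\le C\va,\qquad\mbox{and hence}\qquad|V_a'(\ell)|\le C\va .
\end{equation}

\emph{Step 3: one variable.} Regard $J$ as an integral over $[0,\ell]\times\Sn$, and put $j(a)=J(V_a)$. Then $j$ is analytic and $j(a_0)=J(V)$. Integration by parts shows that the first variation of $J$ at $V_a$ in a direction $\chi$ is
\[
V_a'(\ell)\int_{\Sn}\chi(\ell,\theta)\,\ud\theta .
\]
Taking $\chi=\partial_aV_a$ gives $j'(a_0)=0$ and $|j'(a)|\le C\va$. Next take $\chi=v-V_a=z+(w-V_a)$. By Step 1 and \eqref{eq:shoot}, both the first variation and $\|\chi\|_{H^1}^2$ are $O(\va^2)$. Taylor's formula yields
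\[
|J(v)-j(a)|\le C\va^2 .
\]
Finally, either $j$ is constant near $a_0$, or $j-j(a_0)$ vanishes at $a_0$ to a finite order $k\ge2$. In the latter case
\[
|j(a)-j(a_0)|\le C|j'(a)|^{\frac k{k-1}}\le C\va^{\frac k{k-1}}.
\]
The proposition follows in both cases.
\end{proof}

\begin{proof}[Proof for $M=\Sn$]
For a M\"obius transformation $\sigma$, put $v_\sigma=|\sigma'|^\nu\,v\circ\sigma$. Since $-\Delta_g+\nu\beta$ is the conformal Laplacian, $J(v_\sigma)=J(v)$ and $E(v_\sigma)=|\sigma'|^{\nu+2}E(v)\circ\sigma$. By (ii) we may assume $V\equiv1$.

For $b\in\R^n$, the time-one map $\sigma_b$ of the conformal field $\nabla(b\cdot\theta)$ has $|\sigma_b'|=1-b\cdot\theta+O(|b|^2)$. So the implicit function theorem gives, for $v$ near $1$, a small $b$ with $\int_Mv_{\sigma_b}\theta=0$. Replace $v$ by $v_{\sigma_b}$, which changes $\va$ by a bounded factor. Then $z=v-1$ is uniformly small and orthogonal to the coordinate functions, which span the kernel of $\Delta_g+n-1$. Since $F''(1)=n-1$,
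\[
(\Delta_g+n-1)z=E(v)+O(z^2).
\]
Therefore $\|z\|_{H^1}\le C\va$, and $|J(v)-J(1)|\le C\|z\|_{H^1}^2\le C\va^2$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{thm:M}(a), and of Theorems \ref{thm:1} and \ref{thm:2}]
By \eqref{eq:v} and Proposition \ref{prop:bound}, $\|E(v)\|\le C\|v_\tau\|$ and
\[
-\frac{\ud}{\ud\tau}J(v)=\int_Mv^{p-1}v_\tau^2\ge c\|v_\tau\|^2 .
\]
So $J(v)$ decreases to a finite limit $J_\infty$. The function $\|v_\tau\|^2$ is integrable and Lipschitz on $[0,\infty)$, and thus tends to zero. Hence the subsequential $C^2$ limits of $v(\cdot,\tau)$ form a compact set of positive solutions of $E(V)=0$ with $J(V)=J_\infty$.

Cover this set by finitely many of the open neighborhoods from Proposition \ref{prop:gradient}, and let $\alpha$ be the smallest of their exponents. For all large $\tau$, $v(\cdot,\tau)$ lies in their union, so $D:=J(v)-J_\infty\le C\|v_\tau\|^{1+\alpha}$. If $D$ vanishes at some time, then $v$ is stationary from that time on. Otherwise, for large $\tau$,
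\[
-D'\ge cD^{\frac2{1+\alpha}}\qquad\mbox{and}\qquad-\big(D^{\frac\alpha{1+\alpha}}\big)'\ge c\|v_\tau\| .
\]
Integrating these two inequalities, we obtain
\[
\int_\tau^\infty\|v_\tau(\cdot,s)\|\,\ud s\le CD(\tau)^{\frac\alpha{1+\alpha}}\le C\tau^{-\frac\alpha{1-\alpha}} .
\]
Thus $v$ converges in $L^2$, at this rate, to a single stationary solution $V$. Interpolation with the derivative bounds gives convergence in every $C^k$ at a rate $\tau^{-\gamma}$.

Now let $d=n$ and $\ell\le2\pi/\sqrt{n-2}$. Write $V=e^{\nu\Phi(\rho)}$ and $y=\Phi'$. By \eqref{eq:phi}, $y'+\nu y^2+\nu(e^{2\Phi}-1)=0$. Differentiating and eliminating $e^{2\Phi}$ gives
\[
y''+(n-4)yy'+(n-2)(y-y^3)=0 .
\]
Multiply by $y$ and integrate. Since $y$ has mean zero, Wirtinger's inequality yields
\[
(n-2)\int_0^\ell(y^2-y^4)=\int_0^\ell y'^2\ge\frac{4\pi^2}{\ell^2}\int_0^\ell y^2\ge(n-2)\int_0^\ell y^2 .
\]
Hence $y\equiv0$ and $V\equiv1$.
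\end{proof}

\section{Subcritical cases}\label{sec:sub}

When $\kappa>0$, Section \ref{sec:bounds} already gives the convergence.

\begin{proof}[Proof of Theorem \ref{thm:M}(b), and of Theorem \ref{thm:3}]
On the sphere, $\frac12\omega_K^2\le\cosh\omega_K-1\le2K$. Propositions \ref{prop:modulus} and \ref{prop:bound} therefore give
\[
\max_M|\phi(\cdot,\tau)|\le2\sqrt{K(\tau)}=2\sqrt{K_0}\,\exp\Big(-2\kappa\int_0^\tau\mu\Big).
\]
Since $\phi$ is bounded, $\mu\ge c>0$, and so $\phi$ decays exponentially. Then $\mu\ge1-2\max_M|\phi|$ gives $\int_0^\tau\mu\ge\tau-C$, whence
\[
|\phi|\le Ce^{-2\kappa\tau}=C\Big(\frac{T^*-t}{T^*}\Big)^{\kappa/\beta}.
\]
By Proposition \ref{prop:bound}, \eqref{eq:phi} can be read as a linear homogeneous uniformly parabolic equation for $\phi$ whose coefficients are bounded in every $C^k$. The Schauder estimates give the same rate for all derivatives of $\phi$, and hence for $v-1=e^{\nu\phi}-1$.
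\end{proof}

\end{document}
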